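# A short proof of Goto's theorem on Poisson structures and generalized Kähler submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto proved that a holomorphic Poisson structure deforms a compact Kähler manifold into a generalized Kähler manifold, in which every Poisson submanifold is a generalized Kähler submanifold. We give a proof that uses no formal power series, obstruction theory or generalized Hodge theory. The implicit function theorem produces a 2-form Θ that is algebraically compatible with the deformed generalized complex structure. Hodge theory shows that exactly half of ‖dΘ‖² lies in types (3,0) and (0,3), while integrability allows only a small fraction to lie there. Hence dΘ = 0.

## 1. The theorem

### Conventions

All bundles and forms are complexified. On 𝕋 = T ⊕ T\* we use the pairing, bracket and action on forms

$$\langle v+\xi,w+\eta\rangle=\xi(w)+\eta(v),\qquad [v+\xi,w+\eta]=[v,w]+\mathcal L_v\eta-i_wd\xi,$$

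$$(v+\xi)\cdot a=i_va+\xi\wedge a.$$

A *generalized complex structure* is a real orthogonal endomorphism $J$ of 𝕋 such that $J^2=-1$ and the maximal isotropic bundle $L=\ker(J+i)$ is involutive. Two such structures form a *generalized Kähler structure* if they commute and $G=-J_1J_2$ satisfies $\langle Ge,\bar e\rangle>0$ for $e\ne0$. If moreover $L_2$ is the annihilator of a nowhere vanishing closed form $\psi$, then $(J_1,\psi)$ is a *generalized Kähler structure with one pure spinor*.

For a complex 2-form $\Theta$, the annihilator of $e^{-\Theta}$ is the graph $\Gamma_\Theta=\{v+i_v\Theta: v\in T\}$. Cartan's formulas give

$$[v+i_v\Theta,\;w+i_w\Theta]=[v,w]+i_{[v,w]}\Theta+i_wi_v\,d\Theta. \tag{1}$$

So $\Gamma_\Theta$ defines a generalized complex structure $J_\Theta$ when $d\Theta=0$ and $\operatorname{Im}\Theta$ is nondegenerate.

A complex structure $I$ defines $J_I$ by $L_I=T^{0,1}\oplus\Lambda^{1,0}$. If $\omega=g(I\cdot,\cdot)$ is a Kähler form, then $(J_I,e^{-i\omega})$ is generalized Kähler, with $G(v+\xi)=g^{-1}\xi+gv$. Goto writes this spinor as $e^{i\omega}$, which amounts to the opposite sign convention for $\omega$.

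Let $\beta$ be a holomorphic Poisson bivector, and write $\beta\xi=\beta(\xi,\cdot)$. For $t\in\mathbb C$, let $J_{t\beta}$ be the conjugate of $J_I$ by the real orthogonal map $v+\xi\mapsto v+(t\beta+\bar t\bar\beta)\xi+\xi$. Then

$$L_{t\beta}=\{w+t\beta\xi+\xi:\ w\in T^{0,1},\ \xi\in\Lambda^{1,0}\}. \tag{2}$$

This bundle is involutive. Indeed, it is spanned by the $\partial/\partial\bar z_j$ and the sections $e_f=t\beta\,df+df$ with $f$ holomorphic. The Jacobi identity gives $[e_f,e_h]=t\,e_{\{f,h\}}$, and the other brackets vanish.

For a submanifold $\iota:M\to X$, let $K$ be the conormal bundle. Then $K^\perp=TM\oplus T^*X|_M$. The map

$$q:K^\perp\to\mathbb TM,\qquad v+\xi\mapsto v+\iota^*\xi$$

is onto, has kernel $K$, and preserves the pairing. Following [BB, BS, G1], $M$ is a *$J$-submanifold* if $L\cap K$ and $L\cap K^\perp$ are bundles and $q(L\cap K^\perp)$ defines a generalized complex structure on $M$, called the *induced structure*. It is a *generalized Kähler submanifold* if this holds for both $J_1$ and $J_2$.

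A complex submanifold is a *Poisson submanifold* if its ideal sheaf satisfies $\{\mathcal I_M,\mathcal O_X\}\subset\mathcal I_M$. Equivalently, $\beta$ kills $K^{1,0}$. In that case $\beta|_M$ is a Poisson bivector $\beta_M$ tangent to $M$.

Fix $0<\alpha<1$. A family of tensors on a compact manifold is called *smooth*, or *analytic*, if it is a smooth, or real-analytic, map into $C^{k,\alpha}$ for every $k$. We write $\mathcal H^{1,1}$ for the space of complex harmonic (1,1)-forms.

### Statement

**Theorem 1 (Goto [G1]).** *Let $(X,I,\omega)$ be a compact Kähler manifold with a holomorphic Poisson structure $\beta$. There is an analytic family of forms $\psi_{t,s}$, defined for $(t,s)$ near $0$ in $\mathbb C\times\mathcal H^{1,1}$, with $\psi_{0,0}=e^{-i\omega}$ and the following properties.*

*(a) Each $(J_{t\beta},\psi_{t,s})$ is a generalized Kähler structure with one pure spinor. If $t\beta\neq0$, it is not a $b$-field transform of a Kähler structure. Distinct $s$ give distinct cohomology classes $[\psi_{t,s}]$.*

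*(b) Every Poisson submanifold $M$ is a generalized Kähler submanifold for each of these structures. The induced structure is the generalized Kähler structure with one pure spinor $(J_{t\beta_M},\iota^*\psi_{t,s})$.*

*(c) For $s=0$ and real $t$, the two complex structures $I_\pm(t)$ of the associated bi-Hermitian structure deform $I$ with Kodaira–Spencer classes $\pm i[\beta\cdot\omega]$, where $(\beta\cdot\omega)(w)=\beta(i_w\omega)$. In particular, $[\beta\cdot\omega]$ is unobstructed.*

We deduce this from two results, both proved in full below.

**Theorem 2 (existence).** *Let $(X,I,\omega)$ be compact Kähler. Let $J_t$, for $t$ near $0$ in $\mathbb R^m$, be a smooth family of generalized complex structures with $J_0=J_I$. For $(t,s)$ near $0$ in $\mathbb R^m\times\mathcal H^{1,1}$ there is a smooth family of closed 2-forms $\Theta_{t,s}$ such that $(J_t,e^{-\Theta_{t,s}})$ is generalized Kähler. Moreover, $\Theta_{0,s}=i\omega+s$, and the (1,1)-part of $[\Theta_{t,s}]$ is $[i\omega+s]$. If $J_t$ is analytic, so is $\Theta_{t,s}$.*

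**Theorem 3 (restriction; [G1, §§1.4–1.5]).** *Let $(J_1,J_2)$ be a generalized Kähler structure on any manifold, and let $M$ be a submanifold with $J_1K=K$. Then $M$ is a generalized Kähler submanifold, and the induced pair is generalized Kähler. If $J_2$ is defined by a nowhere vanishing closed form $\psi$, then $\iota^*\psi$ is closed, vanishes nowhere, and defines the structure induced by $J_2$.*

### Previous proofs

The difficulty in Theorem 1 is existence. Goto obtains it from his stability theorem [G2]. He constructs a formal power series in a Clifford bundle, shows that an obstruction class in an auxiliary elliptic complex vanishes at every order, and then proves convergence. Section 2 of [G1] simplifies the formal part in the Kähler case and refers to [G2] for convergence.

The simplest proof I know is Cavalcanti's [C]. It removes much of Goto's setup by using the intrinsic torsion of generalized almost Hermitian structures and the generalized Kähler identities. It keeps the order-by-order construction, and it outlines convergence by the Kodaira–Spencer estimates.

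Hitchin [H] proved the unobstructedness in (c) more generally, assuming only the $\partial\bar\partial$-lemma. Gualtieri [Gu2] lifted Hitchin's deformations to generalized Kähler structures. His families fix one of $I_\pm$ instead of prescribing $J_1=J_{t\beta}$, and they are the ones used in the recent paper [APS]. Both constructions also build power series inductively.

For restriction, Gualtieri observed that the first assertion of Theorem 3 follows from a variant of generalized Kähler reduction [BCG]; see [G1, §1.4]. Related restriction results appear in [V] and [APS, §2].

### What is new

The contribution is the proof of Theorem 2 in Section 2. One determined elliptic equation and one integration by parts replace the induction, the obstruction complex, the torsion calculus and the convergence proof. The argument involves only ordinary 2-forms and 3-forms. It also covers smooth families, whereas [G2] and [C] assume analytic ones. Those two papers allow a non-Kähler starting structure as well. That case is not part of Theorem 1 and is not treated here.

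Three ideas are borrowed:

- Solving a determined equation first and proving integrability afterwards is Kuranishi's strategy [K].
- Expressing commutativity through half-rank intersections of eigenbundles follows Gualtieri [Gu1, Gu2].
- The bundle $W$ in Section 3 comes from [BCG] and appears in another form in [G1]. That section is a condensed version of known arguments.

### Classical tools

Besides the smooth and analytic implicit function theorems in Banach spaces, the proof of Theorem 2 uses two facts.

**Hodge theory** [W, M]. On a compact Kähler manifold,

$$\Delta:=\partial\partial^*+\partial^*\partial=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial .$$

The kernel of $\Delta$ is finite-dimensional and consists of smooth closed forms. If $\Pi$ is the $L^2$ projection onto this kernel, then $\Delta+\Pi:C^{k+2,\alpha}\to C^{k,\alpha}$ is an isomorphism on forms of each type.

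**Elliptic regularity** [M, Ch. 6]. A $C^{2,\alpha}$ solution of a smooth nonlinear second-order system is smooth if the linearization at that solution is elliptic. If $P$ is a linear second-order elliptic operator with smooth coefficients, then $u\in C^{2,\alpha}$ and $Pu\in C^{k,\alpha}$ imply $u\in C^{k+2,\alpha}$.

## 2. Proof of Theorem 2

### Step 1. The algebraic condition

Work at a point, with $(J,\Theta)$ close to $(J_I,i\omega)$. For each $w\in T^{0,1}$ there are unique $\mu_+w\in T^{1,0}$ and $E_+w\in\Lambda^{0,1}$ such that

$$v+i_v\Theta-E_+w\in L,\qquad\text{where } v=w+\mu_+w. \tag{3}$$

Indeed, the linear map

$$T^{1,0}\oplus\Lambda^{0,1}\to\mathbb T/L,\qquad (y,\eta)\mapsto y+i_y\Theta-\eta$$

is invertible at $(J_I,i\omega)$, and hence nearby. By Cramer's rule, $\mu_+$ and $E_+$ are rational functions of $(J,\Theta)$ with no poles there. Pairing two elements of the form (3) gives $(E_+w)(w')+(E_+w')(w)=0$, because $L$ is isotropic. So $E_+$ is a (0,2)-form.

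Exchange the types (1,0) and (0,1) and replace $L$ by $\bar L$, keeping the same $\Theta$. This gives $\mu_-:T^{1,0}\to T^{0,1}$ and a (2,0)-form $E_-$. Put $E(J,\Theta)=E_++E_-$. Directly from (3),

$$\mu_\pm=0\quad\text{and}\quad E=\Theta^{0,2}+\Theta^{2,0}\qquad\text{when }J=J_I. \tag{4}$$

Let $V_\pm\subset T$ be the graph of $\mu_\pm$. Since $\mu_\pm$ are small, $T=V_+\oplus V_-$. If $E(J,\Theta)=0$, then

$$v+i_v\Theta\in L\quad(v\in V_+),\qquad v+i_v\Theta\in\bar L\quad(v\in V_-). \tag{5}$$

### Step 2. Solving $E=0$

The unknown is $u=u_++u_-$, where $u_+$ is a (0,2)-form and $u_-$ is an independent (2,0)-form. Set

$$\Theta(s,u)=i\omega+s+(\Delta+\Pi)u+\partial\bar\partial^*u_++\bar\partial\partial^*u_-, \tag{6}$$

and consider the equation

$$\Phi(t,s,u):=E\big(J_t,\Theta(s,u)\big)=0. \tag{7}$$

Near the origin, $\Phi$ takes $C^{k+2,\alpha}$ sections of $\Lambda^{0,2}\oplus\Lambda^{2,0}$ to $C^{k,\alpha}$ sections of the same bundle. Since $E$ is rational and $C^{k,\alpha}$ is a Banach algebra, $\Phi$ is smooth, and it is analytic if $J_t$ is.

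Every term of (6) other than $(\Delta+\Pi)u$ has type (1,1). So (4) gives

$$\Phi(0,s,u)=(\Delta+\Pi)u,$$

which is an isomorphism in $u$. By the implicit function theorem, (7) has a unique small solution $u_{t,s}\in C^{2,\alpha}$ for small $(t,s)$, and $u_{0,s}=0$.

It remains to check regularity. Shrink the parameter neighbourhood so that, at each solution, $D_u\Phi:C^{2,\alpha}\to C^{0,\alpha}$ is invertible and has principal symbol close to that of $\Delta$. Treating the smooth form $\Pi u_{t,s}$ as a coefficient makes (7) a smooth second-order elliptic system. Hence $u_{t,s}$ is smooth on $X$.

Now $D_u\Phi$ is an elliptic operator with smooth coefficients plus a finite-rank operator with smooth image. It is therefore invertible from $C^{k+2,\alpha}$ to $C^{k,\alpha}$ for every $k$. Apply the implicit function theorem in these spaces at each parameter value. By local uniqueness, $u_{t,s}$ is a smooth family, and an analytic one if $J_t$ is.

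Write $\Theta=\Theta_{t,s}=\Theta(s,u_{t,s})$.

### Step 3. The form $\Theta$ is closed

Put $H=d\Theta$, $\rho_+=\bar\partial^*\bar\partial u_+$ and $\rho_-=\partial^*\partial u_-$. Expanding $\Delta$ in (6) gives

$$\Theta=i\omega+s+\Pi u+d(\bar\partial^*u_++\partial^*u_-)+\rho_++\rho_-. \tag{8}$$

Hence $H=d\rho_++d\rho_-$. In particular, $H^{0,3}=\bar\partial\rho_+$ and $H^{1,2}=\partial\rho_+$.

We have $\bar\partial^*\rho_+=0$ by construction and $\partial^*\rho_+=0$ by type. So, in $L^2$,

$$\|H^{0,3}\|^2=(\Delta\rho_+,\rho_+)=\|H^{1,2}\|^2.$$

In the same way, $\|H^{3,0}\|=\|H^{2,1}\|$. Therefore

$$\|H\|^2=2\big(\|H^{3,0}\|^2+\|H^{0,3}\|^2\big). \tag{9}$$

Next we use the integrability of $J_t$. Let $v_1,v_2,v_3$ be local sections of $V_+$, and put $e_j=v_j+i_{v_j}\Theta$. By (5), the $e_j$ are sections of the involutive isotropic bundle $L$. So (1) gives

$$H(v_1,v_2,v_3)=\langle[e_1,e_2],e_3\rangle=0.$$

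That is,

$$H(w_1+\mu_+w_1,\;w_2+\mu_+w_2,\;w_3+\mu_+w_3)=0\qquad\text{for all }w_j\in T^{0,1}.$$

Expanding, we express $H^{0,3}(w_1,w_2,w_3)$ as a sum of seven terms, each linear in $H$ and containing at least one factor $\mu_+$. The same argument with $V_-$ and $\bar L$ applies to $H^{3,0}$.

Let $\delta=\max_\pm\sup_X|\mu_\pm|$. By (4), $\delta\to0$ as $(t,s)\to0$. For $\delta\le1$ we have shown the pointwise bound

$$|H^{3,0}|^2+|H^{0,3}|^2\le C\delta^2|H|^2, \tag{10}$$

where $C$ depends only on the dimension. Together, (9) and (10) give $\|H\|^2\le2C\delta^2\|H\|^2$. Thus $H=0$ for small $(t,s)$.

### Step 4. Conclusion

The form $\Theta$ is closed and close to $i\omega$, so it defines a generalized complex structure $J_\Theta$. By (5), $\Gamma_\Theta$ is spanned by eigenvectors of $J_t$. Thus $J_t$ preserves $\Gamma_\Theta$ and, being real, also its conjugate. So $J_t$ commutes with $J_\Theta$. Positivity of $-J_tJ_\Theta$ holds at $(t,s)=0$, and hence nearby because $X$ is compact.

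Finally, $\rho_\pm$ are orthogonal to harmonic forms. By (8), the harmonic part of $\Theta$ is $i\omega+s+\Pi u$, whose (1,1)-part is $i\omega+s$. ∎

## 3. Proof of Theorem 3

**The induced pair.** Let $W=(K+GK)^\perp$. This is the orthogonal complement of $K$ in $K^\perp$ for the Hermitian metric $\langle Ge,\bar f\rangle$. So $q:W\to\mathbb TM$ is a real isomorphism preserving the pairing.

The orthogonal maps $J_1$ and $G$ preserve $K+GK$. They therefore preserve $W$, and so does $J_2=J_1G$. Transporting $J_1$ and $J_2$ by $q$ gives commuting orthogonal complex structures on $\mathbb TM$ that satisfy the positivity condition.

Their $(-i)$-eigenbundles $q(L_j\cap W)$ are maximal isotropic and lie in the isotropic spaces $q(L_j\cap K^\perp)$. Hence

$$q(L_j\cap K^\perp)=q(L_j\cap W),\qquad L_j\cap K^\perp=(L_j\cap W)\oplus(L_j\cap K).$$

Here $L_1\cap K$ is an eigenbundle of $J_1|_K$. Also $L_2\cap K=0$: if $\xi$ lies in it, then $G\xi=iJ_1\xi\in K$, so $\langle G\xi,\bar\xi\rangle=0$. Thus all the intersections above are bundles.

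**Integrability.** Lift two local sections of $q(L_j\cap W)$ to $L_j\cap W$, and extend them to sections $e,f$ of $L_j$. Their vector parts are tangent to $M$, so $[e,f]|_M$ lies in $L_j\cap K^\perp$. Pullback commutes with $d$ and with contraction by vectors tangent to $M$. Therefore

$$q([e,f]|_M)=[q(e|_M),q(f|_M)],$$

and both induced structures are integrable.

**The spinor.** The form $\iota^*\psi$ is closed, and

$$\iota^*(e\cdot a)=q(e)\cdot\iota^*a\qquad\text{for }e\in K^\perp. \tag{11}$$

So the maximal isotropic bundle $q(L_2\cap K^\perp)$ annihilates $\iota^*\psi$. The annihilator of a nonzero form is isotropic, so it remains only to show that $\iota^*\psi_x\ne0$ for each $x\in M$.

Let $A$ be the span of the forms $e_1\cdots e_r\cdot\psi_x$ with $r\ge0$ and $e_j\in K_x^\perp$. The relations

$$l\cdot e\cdot a+e\cdot l\cdot a=\langle l,e\rangle a,\qquad L_2\cdot\psi=0$$

show that $A$ is stable under $L_2$. It is therefore stable under $L_2+K^\perp=(L_2\cap K)^\perp=\mathbb T$. Contracting $\psi_x$ with suitable vectors, as many as its top degree, shows that $1\in A$. If $\iota^*\psi_x$ were zero, (11) would give $\iota^*A=0$, contradicting $\iota^*1=1$. ∎

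## 4. Proof of Theorem 1

Apply Theorem 2 to the analytic family $J_{t\beta}$, with $t\in\mathbb C=\mathbb R^2$, and put $\psi_{t,s}=e^{-\Theta_{t,s}}$.

**(a)** Only nontriviality remains. A $b$-field transformation $v+\xi\mapsto v+\xi+i_vb$ fixes $T^*$ pointwise. So in a $b$-field transform of a Kähler pair, one of the two structures preserves $T^*$, and its eigenbundle meets $T^*$ in dimension $\dim_{\mathbb C}X$ everywhere. But $\Gamma_\Theta\cap T^*=0$, and by (2),

$$L_{t\beta}\cap T^*=\{\xi\in\Lambda^{1,0}:t\beta\xi=0\}.$$

This has dimension less than $\dim_{\mathbb C}X$ wherever $t\beta\ne0$.

**(b)** If $M$ is a Poisson submanifold, then $\beta$ kills $K^{1,0}$. By (2), $K^{1,0}\subset L_{t\beta}$ and $K^{0,1}\subset\bar L_{t\beta}$. So $K$ is $J_{t\beta}$-invariant, and Theorem 3 applies. Along $M$ we have $\beta\xi=\beta_M(\iota^*\xi)$, so (2) also gives $q(L_{t\beta}\cap K^\perp)=L_{t\beta_M}$.

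**(c)** By definition [Gu1], the (0,1)-bundles of $I_+$ and $I_-$ are the projections to $T$ of $L_{t\beta}\cap\Gamma_\Theta$ and $L_{t\beta}\cap\bar\Gamma_\Theta$. By (5), these projections are $V_+$ and $\bar V_-$. They are involutive because the two intersections are, so $I_\pm$ are integrable.

Thus the Beltrami differentials of $I_+$ and $I_-$ are $\mu_+$ and $\bar\mu_-$. By (2) and (5),

$$\mu_+w=t\beta\big(i_{w+\mu_+w}\Theta\big),\qquad \bar\mu_-w=t\beta\big(i_{w+\bar\mu_-w}\bar\Theta\big)\qquad(w\in T^{0,1}).$$

For $s=0$ we have $\Theta=i\omega+O(t)$. Hence

$$\mu_+=it\,\beta\cdot\omega+O(t^2),\qquad \bar\mu_-=-it\,\beta\cdot\omega+O(t^2),$$

which gives the stated Kodaira–Spencer classes. ∎
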